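# A short proof of well-posedness of the Lane–Emden heat flow in Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blatt and Struwe proved that $u_t-\Delta u=|u|^{p-2}u$ is well posed for small data in the critical Morrey space $L^{2,4/(p-2)}$. We give an elementary proof. By the chain rule, $u^2-Nt|u|^p$ is a subsolution of the linear heat equation when $N\ge3$ and $Nt|u|^{p-2}$ is small. This one fact gives global existence, decay and the space-time Morrey estimate. Uniqueness among weak solutions of small Morrey norm follows by integrating Duhamel's formula over level sets.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a smoothly bounded domain, let $p>2$, and write $Q_T=\Omega\times(0,T)$. We consider
$$
u_t-\Delta u=f(u):=|u|^{p-2}u\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0\in L^2(\Omega).
\tag{1}
$$
Put
$$
\beta=\frac1{p-2},\qquad \lambda=4\beta,\qquad \mu=\lambda+2=2p\beta,\qquad \kappa=\frac1{3p(p-1)}.
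$$
Functions on $\Omega$ or $Q_T$ are extended by zero. The constants $c,C,C_i$ are positive and depend only on $n$ and $p$. For $0<T\le\infty$ define
$$
[u_0]_T^2=\sup_{\substack{x\in\mathbb R^n\\0<r^2<T}}r^{\lambda-n}\int_{B_r(x)}u_0^2,
\qquad
\langle u\rangle_T^p=\sup_{\substack{x\in\mathbb R^n\\0<r^2\le t<T}}r^{\lambda-n}\int_{t-r^2}^{t}\int_{B_r(x)}|u|^p .
$$
For $T=\infty$, the quantities $[u_0]_T$ and $\langle u\rangle_T$ are the Morrey norms $\|u_0\|_{L^{2,\lambda}(\Omega)}$ and $\|u\|_{L^{p,\mu}(Q_T)}$ of [BS2]. For finite $T$ they are at most these norms.

Let $S_t$ be the Dirichlet heat semigroup. A *solution* on $(0,T)$ is a function $u$ such that, for every $t<T$, we have $u\in L^p(Q_t)$ and
$$
u(t)=S_tu_0+\int_0^tS_{t-s}f(u(s))\,ds .
\tag{2}
$$
It is *smooth* if, in addition, $u\in C^{2,1}(\overline\Omega\times(0,T))$, the equation and boundary condition hold classically, and $u(t)\to u_0$ in $L^2$ as $t\downarrow0$.

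**Theorem.** *There are $\varepsilon_0,\varepsilon_1,C>0$, depending only on $n$ and $p$, with the following properties. Let $0<T\le\infty$ and $[u_0]_T\le\varepsilon_0$.*

**(a)** *Problem (1) has a smooth solution $u$ on $(0,T)$ with*
$$
\sup_{0<t<T}t^\beta\|u(t)\|_\infty+\langle u\rangle_T\le C[u_0]_T .
$$
*Moreover, $\langle u\rangle_T\le\varepsilon_1$ and $t|u|^{p-2}\le\kappa$.*

**(b)** *Let $v$ be any solution on $(0,T)$ with the same initial data. If $\langle v\rangle_T\le\varepsilon_1$, or if $t|v|^{p-2}\le\kappa$ a.e., then $v=u$. If $v$ is smooth, it suffices that one of these conditions holds on some initial time interval.*

For $n\ge3$ and $p>2n/(n-2)$, the case $T=\infty$ is the main theorem of Blatt and Struwe [BS2, Theorem 2.1], including the estimate $\|u\|_{L^{p,\mu}}\le C\|u_0\|_{L^{2,\lambda}}$ of their Lemma 3.2. The case $T=R^2$ gives their local result, Theorem 2.2, with an existence time independent of $\|u_0\|_{L^{2,\lambda}}$.

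The uniqueness proved in [BS2] is uniqueness of the fixed point of (2) in a small ball of $L^{p,\mu}$. Part (b) contains this. The appendix, which is not used in the proof, shows that uniqueness fails without a restriction of this kind. It also shows that the requirement $u_t\in L^2_{\rm loc}$ in [BS2] can only be imposed for $t>0$.

## 2. Earlier proofs, and what is new

The proof in [BS2] is a contraction argument with three inputs. The first is the linear estimate $L^{2,\lambda}\to L^{p,\mu}$, proved by an iteration over dyadic scales and a weighted energy estimate. The other two are an Adams-type potential estimate in parabolic Morrey spaces and an $\varepsilon$-regularity theorem, both imported from [BS1].

Souplet [So, Proposition 6.1] gave a simpler proof of global existence and decay for bounded data of small Morrey norm. It uses Kato's smoothing estimates between Morrey spaces. On $\mathbb R^n$, larger classes of data are treated by Kozono and Yamazaki [KY], and optimal classes by Diebou and Phuc [DP] and Takahashi [T].

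The shortest existence argument I know is the supersolution method of Robinson and Sierżęga [RS, Section 4], which develops an idea of Weissler [W]; see also [HI]. For $u_0\ge0$, one chooses an auxiliary exponent $q>1$ and checks that
$$
S_tu_0+K\,S_t(u_0^q)\int_0^t\|S_s(u_0^q)\|_\infty^{(p-1-q)/q}\,ds
$$
is a supersolution of (2) for a suitable constant $K$. Monotone iteration then gives a classical solution. With $q<\min\{2,p-1\}$ this covers small nonnegative Morrey data, on the same time interval as above. However, [RS] proves neither uniqueness nor the $L^{p,\mu}$ estimate. To obtain the full theorem by that route, one must still supply the space-time Morrey theory.

The new contribution is a proof of the full theorem that does not need that theory.

1. A single pointwise identity, (6) below, gives both the $L^\infty$ bound and the $L^{p,\mu}$ bound. It applies directly to the nonlinear solution, of either sign, and involves no auxiliary exponent.
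2. A short level-set argument, Lemma 3, replaces the potential estimate and the $\varepsilon$-regularity theorem.

No maximal functions, Riesz potential estimates, operator interpolation, or iterations over scales or exponents are used.

The underlying devices are classical. Auxiliary functions with a factor $t$ go back to Bernstein, and testing against a backward Gaussian is familiar from [GK]. Lemma 2 is a version of Nagumo's uniqueness argument for ODEs. Lemma 3 splits an integral at a point-dependent scale, as Hedberg does in [He], and then integrates over levels, as in Gehring's lemma.

## 3. Proof

### Standard facts

Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. We use two textbook facts; see [QS].

**(F1)** $S_t$ is a strongly continuous contraction semigroup on $L^1(\Omega)$, and $|S_tg|\le G_t*|g|$. In particular, solutions belong to $C([0,T);L^1)$.

**(F2)** For $u_0\in L^\infty$ there is a unique maximal solution that is bounded on $Q_t$ for all $t$ less than its existence time. It is smooth, and it continues as long as it stays bounded. Consequently, a solution that is bounded on compact time intervals in $(0,T)$ is classical for $t>0$.

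We also use two properties of the Gaussian. For $r>0$ and $g\ge0$,
$$
G_s\ge c\,r^{-n}\ \text{ on }B_r(0)\quad\text{if }r^2\le s\le2r^2,
\tag{3}
$$
$$
\|G_{r^2}*g\|_\infty\le Cr^{-n}\sup_x\int_{B_r(x)}g .
\tag{4}
$$
For (4), tile $\mathbb R^n$ by cubes of diameter $r$. The suprema of $G_{r^2}$ over these cubes have sum at most $Cr^{-n}$.

By (4), with $A=C_0[u_0]_T$ we have
$$
G_t*u_0^2\le A^2t^{-2\beta}\qquad(0<t<T).
\tag{5}
$$

### The a priori estimate

**Lemma 1.** *Let $u_0\in L^\infty$ satisfy (5) for some $A>0$ with $(2A)^{p-2}\le\kappa$. Then the solution in (F2) exists on $(0,T)$, and*
$$
u(t)^2\le2\,G_t*u_0^2,\qquad \langle u\rangle_T\le CA,\qquad \iint_{Q_T}|u|^p\le\|u_0\|_2^2 .
$$

*Proof.* Put $N=3\kappa(2A)^{2-p}\ge3$ and
$$
Z=u^2-Nt|u|^p .
$$
The chain rule gives
$$
(\partial_t-\Delta)Z=-(N-2)|u|^p-Npt|u|^{2p-2}-\bigl(2-Np(p-1)t|u|^{p-2}\bigr)|\nabla u|^2 .
\tag{6}
$$
Let $T_1\le T$ be maximal such that $u$ exists and $t^\beta\|u(t)\|_\infty\le2A$ on $(0,T_1)$. Then $T_1>0$, since $u_0$ is bounded. On $(0,T_1)$ we have $Np(p-1)t|u|^{p-2}\le1$, and therefore
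$$
Z\ge\tfrac12u^2,\qquad (\partial_t-\Delta)Z\le-\tfrac N3|u|^p .
$$
Both $Z$ and $\nabla Z$ vanish on $\partial\Omega$. Hence, for $\rho>0$ and $0<s<t<T_1$, Green's formula gives
$$
\frac d{ds}\bigl(G_{\rho+t-s}*Z(s)\bigr)=G_{\rho+t-s}*(\partial_s-\Delta)Z(s).
$$
Integrating in $s$, and using $Z(s)\to u_0^2$ in $L^1$ as $s\downarrow0$, we obtain
$$
\frac12\,G_\rho*u(t)^2+\frac N3\int_0^tG_{\rho+t-s}*|u(s)|^p\,ds\ \le\ G_{\rho+t}*u_0^2\qquad\text{on }\mathbb R^n .
\tag{7}
$$
All three estimates follow from (7).

- Let $\rho\downarrow0$. Then $u(t)^2\le2G_t*u_0^2$, so $t^\beta\|u(t)\|_\infty\le\sqrt2A$ by (5). Since $\sqrt2<2$, continuity and (F2) force $T_1=T$.
- Take $\rho=r^2\le t$. The right side of (7) is at most $\|G_{r^2}*u_0^2\|_\infty\le A^2r^{-\lambda}$. By (3), $\langle u\rangle_T^p\le CA^2/N\le CA^p$.
- Integrate (7) over $\mathbb R^n$. This gives $\iint_{Q_t}|u|^p\le\|u_0\|_2^2$ for every $t<T$. ∎

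### Comparing two solutions

**Lemma 2.** *Let $u,v$ be solutions on $(0,T)$ with data $u_0,v_0$. Suppose that $t|u|^{p-2}\le\kappa$ and $t|v|^{p-2}\le\kappa$ a.e. Then, for $0<s\le t<T$,*
$$
\|u(t)-v(t)\|_1\le\Bigl(\frac ts\Bigr)^{\frac1{3p}}
\Bigl[\|u_0-v_0\|_1+(|\Omega|s)^{\frac1p}\bigl(\|u\|_{L^p(Q_t)}^{p-1}+\|v\|_{L^p(Q_t)}^{p-1}\bigr)\Bigr].
$$
*In particular, $u=v$ if $u_0=v_0$.*

*Proof.* Let $h(t)=\|u(t)-v(t)\|_1$. By (2), (F1) and Hölder's inequality, $h(s)$ is at most the expression in square brackets. At time $\tau$ we have
$$
|f(u)-f(v)|\le\frac{(p-1)\kappa}{\tau}|u-v|=\frac{|u-v|}{3p\tau}.
$$
Restarting (2) at time $s$ gives $h(t)\le h(s)+\int_s^t\frac{h(\tau)}{3p\tau}\,d\tau$. Gronwall's inequality now gives the estimate. For the last assertion, let $s\downarrow0$. ∎

### Small Morrey norm gives a pointwise bound

**Lemma 3.** *There is $\varepsilon_1=\varepsilon_1(n,p)>0$ such that every solution $v$ with $\langle v\rangle_T\le\varepsilon_1$ satisfies $t|v|^{p-2}\le\kappa$ a.e. in $Q_T$.*

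*Proof.* It suffices to work on each shorter time interval, so we may assume that $T<\infty$ and $v\in L^p(Q_T)$.

Let $0<\tau\le t<T$. Restart (2) at time $t-s$ and average over $s\in(\tau/2,\tau)$. For these $s$ we have $G_s\le2^{n/2}G_\tau$. By (4) and Hölder's inequality, the averaged linear term is at most
$$
C\tau^{-\frac n2-1}\sup_x\int_{t-\tau}^t\int_{B_{\sqrt\tau}(x)}|v|\ \le\ C_1\varepsilon_1\tau^{-\beta}.
$$
Thus
$$
|v(t)|\le C_1\varepsilon_1\tau^{-\beta}+\int_0^\tau G_s*|v(t-s)|^{p-1}\,ds .
\tag{8}
$$
Outside one null set of points $(x,t)$, this holds for all rational $\tau\in(0,t]$, and hence for all $\tau\in(0,t]$.

Put $\delta=2^{-1-\beta}\kappa$ and $\varepsilon_1=\delta^\beta/(4C_1)$. Define
$$
E=\{(x,t)\in Q_T:\ t|v|^{p-2}>\kappa\},\qquad E_\sigma=E\cap\{|v|>\sigma\}\quad(\sigma>0).
$$
At a point $(x,t)\in E_\sigma$, apply (8) with
$$
\tau=\delta m^{2-p},\qquad\text{where } m=\max\{\sigma,(\kappa/t)^\beta\}<|v(x,t)| .
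$$
Then $\tau\le t/2$ and $\tau\le\delta\sigma^{2-p}$. The first term on the right of (8) equals $m/4$.

At points outside $E_\sigma$ with times in $(t-\tau,t)$, we have $|v|\le2^\beta m$. These points contribute at most $\tau(2^\beta m)^{p-1}=\kappa m\le m/4$ to the integral in (8). Absorbing both quarters into the left side gives
$$
|v(t)|\le2\int_0^{\delta\sigma^{2-p}}G_s*\bigl(|v|^{p-1}\mathbf 1_{E_\sigma}\bigr)(t-s)\,ds\qquad\text{a.e. on }E_\sigma .
$$
Integrate over $E_\sigma$ and use $\int G_s=1$:
$$
\sigma^{p-2}\iint_{E_\sigma}|v|\le2\delta\iint_{E_\sigma}|v|^{p-1}.
$$
Now integrate over $\sigma\in(0,\infty)$:
$$
\frac1{p-1}\iint_E|v|^p\le2\delta\iint_E|v|^p .
$$
The integral is finite and $2\delta<\kappa<1/(p-1)$. Hence $E$ is a null set. ∎

### Proof of the theorem

**(a)** If $u_0=0$, take $u=0$. Otherwise let $A=C_0[u_0]_T$, and take $\varepsilon_0$ so small that $(2C_0\varepsilon_0)^{p-2}\le\kappa$.

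The truncations $u_{0k}=\max\{-k,\min\{u_0,k\}\}$ satisfy (5) and converge to $u_0$ in $L^2$. Lemma 1 gives solutions $u_k$ on $(0,T)$ with
$$
u_k(t)^2\le2G_t*u_0^2\le2A^2t^{-2\beta},\qquad \langle u_k\rangle_T\le CA,\qquad \iint_{Q_T}|u_k|^p\le\|u_0\|_2^2 .
\tag{9}
$$
In particular, $t|u_k|^{p-2}\le\kappa$. Apply Lemma 2 to $u_k$ and $u_l$, letting first $k,l\to\infty$ and then $s\downarrow0$. It follows that $u_k(t)$ converges in $L^1(\Omega)$, for each $t$, to a limit $u(t)$.

Since $\|u_k(t)\|_2^2\le2\|u_0\|_2^2$, dominated convergence gives $u_k\to u$ in $L^1(Q_t)$ for $t<T$. The $L^p$ bound and Hölder's inequality then give convergence in $L^{p-1}(Q_t)$. So $f(u_k)\to f(u)$ in $L^1(Q_t)$, and $u$ satisfies (2).

By Fatou's lemma, $u$ inherits (9). By (F2), it is classical for $t>0$. As $t\downarrow0$ we have $u(t)\to u_0$ in $L^1$, and the functions $u(t)^2\le2G_t*u_0^2$ are uniformly integrable. Hence $u(t)\to u_0$ in $L^2$. The estimates in (a) follow from (9), after decreasing $\varepsilon_0$ so that $\langle u\rangle_T\le\varepsilon_1$.

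**(b)** By Lemma 3, either hypothesis gives $t|v|^{p-2}\le\kappa$. Lemma 2 then gives $v=u$. If $v$ is smooth and the hypothesis holds only on an initial interval, then $v=u$ on that interval, and afterwards by (F2). ∎

## Appendix. Two points about the formulation

### A. The time derivative at $t=0$

The arXiv version of [BS2] defines smooth solutions with the condition $u_t\in L^2_{\rm loc}(\overline\Omega\times[0,T[)$. For Morrey data, this interval has to be read as open at $0$.

Indeed, suppose that $u$ is classical for $t>0$ and $u_t\in L^2(Q_\tau)$ for some $\tau<T$. The energy $\mathcal E=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p$ satisfies $\mathcal E'=-\|u_t\|_2^2$. So both $\mathcal E$ and $\|u(t)\|_2$ are bounded on $(0,\tau)$. The identity
$$
\Bigl(\frac p2-1\Bigr)\|\nabla u\|_2^2=p\,\mathcal E+\int_\Omega uu_t
$$
then gives $u\in H^1(Q_\tau)$. By the trace theorem, $u_0\in H^{1/2}(\Omega)$. This fails for a small nonzero multiple of the indicator function of a ball compactly contained in $\Omega$.

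### B. A uniqueness class is necessary

The following example adapts the nonuniqueness phenomenon of Haraux and Weissler [HW] to supercritical exponents, by concentrating the solution on a sphere.

**Proposition.** *Let $n\ge3$, $p>6$ and $\Omega=\{1<|x|<3\}$. Then (1) has a nonzero global smooth solution with $u_0=0$.*

We use one published result: for $q>1$, the equation $U_t-U_{yy}=U^q$ has no positive classical solution on $\mathbb R\times\mathbb R$ (see [Q]).

*Proof.* Put $d(x)=\bigl||x|-2\bigr|$.

*Step 1: a universal bound.* There is $M$ such that every global, nonnegative, radial solution as in (F2) satisfies
$$
u\le Mt^{-\beta}\qquad\text{for }d\le\tfrac12,\ 0<t\le1 .
\tag{10}
$$
This follows by the scaling argument of [PQS]. Let $\ell=\min\{1-d,\sqrt t,\sqrt{2-t}\}$ on $Q_2$. It suffices to bound $\ell^{2\beta}u$ uniformly.

Suppose instead that $\max\ell^{2\beta}u_j\to\infty$, with the maxima attained at radii $r_j$ and times $t_j$. Put $h_j=u_j(r_j,t_j)^{-1/(2\beta)}$. Then $h_j/\ell(r_j,t_j)\to0$, and in particular $h_j\to0$. By parabolic estimates, a subsequence of
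$$
h_j^{2\beta}u_j(r_j+h_jy,\ t_j+h_j^2s)
$$
converges locally to a solution of $U_s-U_{yy}=U^{p-1}$ on $\mathbb R^2$ with $0\le U\le1=U(0,0)$. By the strong maximum principle and uniqueness of bounded solutions, $U$ is positive. This contradicts the quoted result.

*Step 2: localization.* Put $\Lambda=2(\beta+n+M^{p-2})$ and $t_0=(4\Lambda)^{-2}$. Fix $k\ge8$ and set $\rho=d-2/k$. For $\alpha>0$, let $u^\alpha$ be the solution in (F2) with data $\alpha\mathbf 1_{\{d<1/k\}}$. We claim that, if $u^\alpha$ is global, then
$$
u^\alpha\le Mt^{-\beta}\min\{1,e^{\Lambda-\rho/\sqrt t}\}\qquad(0<t\le t_0).
\tag{11}
$$
Where $\rho\le\Lambda\sqrt t$, this is (10). In the region $\rho>\Lambda\sqrt t$ we have $|\nabla\rho|=1$ and $|\Delta\rho|\le n-1$. So $w=Mt^{-\beta}e^{\Lambda-\rho/\sqrt t}$ satisfies
$$
w_t-\Delta w\ge\frac{\Lambda/2-\beta-n}{t}\,w=\frac{M^{p-2}}t\,w\ge w^{p-1}.
$$
Also $u^\alpha\le w$ on the lateral boundary of this region, and $u^\alpha\to0$ uniformly on $\{\rho\ge0\}$ as $t\downarrow0$. The comparison principle gives (11).

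*Step 3: a nonzero limit.* By Lemma 1, there is $\eta>0$ such that data bounded by $\eta$ give global solutions. Let $\alpha_k$ be the supremum of those $\alpha$ for which $u^\alpha$ exists at time $t_0$ and $\|u^\alpha(t_0)\|_\infty\le\eta$. Small $\alpha$ qualify. Moreover $\alpha_k<\infty$, because $u^\alpha(t_0)\ge\alpha S_{t_0}\mathbf 1_{\{d<1/k\}}$.

All these solutions are global, so they satisfy (11). By continuous dependence on bounded data, $u^{\alpha_k}$ satisfies (11) as long as it exists. It therefore exists beyond $t_0$, and the maximality of $\alpha_k$ gives $\|u^{\alpha_k}(t_0)\|_\infty=\eta$.

Let $k\to\infty$. By (11) and parabolic estimates, a subsequence converges uniformly on $\overline\Omega\times[s,t_0]$ for every $s>0$. The limit $v$ is a classical solution with
$$
\|v(t_0)\|_\infty=\eta,\qquad 0\le v\le Ct^{-\beta}e^{-d/\sqrt t}\quad(0<t\le t_0).
$$
It continues globally by the choice of $\eta$. Finally,
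$$
\|v(t)\|_2^2\le Ct^{1/2-2\beta},\qquad \|v(t)\|_p^p\le Ct^{-1/2-2\beta}.
$$
Since $\beta<1/4$, we have $v(t)\to0$ in $L^2$ and $v\in L^p(Q_{t_0})$. Thus $v$ is a nonzero global smooth solution with zero initial data. ∎
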